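\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm,top=20mm,bottom=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tD}{\widetilde D}
\newcommand{\far}{\mathrm f}

\begin{document}
\title{The size of chaos in the hydrodynamic limit of the $N$-BBM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} In the $N$-BBM, $N$ Brownian particles branch at rate one, and each branching erases the leftmost particle. De Masi, Ferrari, Presutti and Soprano-Loto proved that, from independent initial positions, the empirical measure at time $t$ converges to a deterministic density $\psi_t$. We find how large a sample of $k$ particles can be and still be close, in total variation, to $k$ independent draws from $\psi_t$. If the initial law has an exponentially small right tail, this happens exactly when $k=o(N/\log^2N)$. For $k\sim\kappa N/\log^2N$ the distance then converges to an explicit function of $\kappa$, which depends neither on $t$ nor on the initial law. For an arbitrary initial law the exact condition is $k=o(N/(\log^2N+\sqrt{w_N}))$, where $w_N$ is an explicit integral governed by the right tail.

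\paragraph{Keywords} Hydrodynamic limit. Propagation of chaos. Total variation. Free boundary problems. Brunet--Derrida systems.

\section{Introduction}

Branching systems in which only the $N$ rightmost particles survive go back to Brunet and Derrida \cite{BD}. We consider the Brownian version, the $N$-BBM, studied by Maillard \cite{Mai}. Its $N$ particles perform independent Brownian motions in $\R$, each splits in two at rate one, and at every split the leftmost particle is erased. The initial positions are independent with law $\rho$. We write $\mu_t$ for the empirical probability measure at time $t$ and $L^N_t$ for the leftmost position.

De Masi, Ferrari, Presutti and Soprano-Loto \cite[Theorem 1]{DFPS} proved the hydrodynamic limit. If $\rho$ has a bounded density and its support is bounded on the left, then $\mu_t[a,\infty)\to\int_a^\infty\psi_t$, almost surely and in $L^1$, for a deterministic density $\psi_t$. Thus any fixed number of particles become independent, in the sense of weak convergence. We strengthen weak convergence to total variation, let the number of particles grow as fast as is possible, and make no assumption on $\rho$.

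Fix $t>0$. Let $P_{N,k}$ be the law of the positions at time $t$ of $k$ particles drawn uniformly without replacement, and put
\[
D_N(k):=\TV\big(P_{N,k},\psi_t^{\otimes k}\big),\qquad \TV(P,Q):=\sup_A|P(A)-Q(A)|.
\]
Let $g_s$ be the centred Gaussian density of variance $s$, and $G_s\rho=g_s*\rho$. The one- and two-point densities at time $t$ of a single branching Brownian motion (BBM) started from $\rho$ are
\[
m_1(x)=e^tG_t\rho(x),\qquad
m_2(x,y)=2\int_0^te^{2t-s}\int G_s\rho(z)\,g_{t-s}(x-z)\,g_{t-s}(y-z)\,dz\,ds .
\]
Define
\begin{equation}\label{wN}
w_N:=\int_0^\infty\!\!\int_0^\infty\frac{m_2(x,y)^2}{m_1(x)m_1(y)+m_2(x,y)/N}\,dx\,dy,
\qquad k_N^*:=\frac N{\log^2N+\sqrt{w_N}} .
\end{equation}

\begin{theorem}\label{main}
Let $\rho$ be any probability measure on $\R$, let $t>0$ and let $1\le k_N\le N$. Then
\[
D_N(k_N)\to0\quad\text{if and only if}\quad k_N/k_N^*\to0 .
\]
If $k_N/k^*_N\to\infty$, then $D_N(k_N)\to1$.
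\end{theorem}

If $\int e^{\varepsilon x}\rho(dx)<\infty$ for some $\varepsilon>0$, then $w_N=O(\log N)$ and $k^*_N\sim N/\log^2N$. In this case, and somewhat more generally, we describe the whole transition. For independent standard Brownian motions $B,B'$ let
\[
\cD(\kappa):=\TV\Big(\Law\Big(B'_u+\sqrt{\kappa/\pi}\int_0^uB_v\,dv\Big)_{0\le u\le1},\ \Law(B'_u)_{0\le u\le1}\Big),\qquad \cD(\infty):=1.
\]

\begin{theorem}\label{profile}
If $w_N=o(\log^4N)$ and $k_N\log^2N/N\to\kappa\in[0,\infty]$, then $D_N(k_N)\to\cD(\kappa)$.
\end{theorem}

\paragraph{Free boundary problem.} For general $\rho$, the density $\psi$ is defined together with a curve $L$ by
\[
\partial_s\psi=\tfrac12\partial_x^2\psi+\psi\ \text{ for }x>L_s,\qquad \psi_s(x)=0\ \text{ for }x\le L_s,\qquad\int\psi_s=1,
\]
with $\psi_s\to\rho$ weakly as $s\downarrow0$. We use three known facts, valid for every $\rho$. First, there is a unique global classical solution, by Berestycki, Brunet and Penington \cite{BBP}. Second, by \cite[Theorem B.1]{BT},
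\begin{equation}\label{rep}
\psi_s(x)\,dx=e^sP_\rho\big(B_s\in dx,\ B_r>L_r\text{ for }0<r\le s\big).
\end{equation}
Third, $L\in C^\infty(0,\infty)$, by Chen, Chadam and Saunders \cite{CCS}; see \cite[Section 1.3.1]{BPT} for the statement in this setting.

The hydrodynamic limit has been made quantitative for distribution functions. Berestycki, Brunet, Nolen and Penington \cite{BBNP} obtained a polynomial rate for the related Brownian bees. B\'erard and Fr\'enais \cite{BF} obtained the rate $N^{-\beta}$, for every $\beta<1/2$, for a class of systems that contains the $N$-BBM. Bounds of this kind do not control total variation, even for $k=1$.

The question of growing samples is known as increasing propagation of chaos \cite{BZ}, or the size of chaos \cite{PPS}. For regular mean-field diffusions, all $k=o(N)$ are allowed \cite{Lac}. Limits of the total variation distance at the threshold have been found for the Curie--Weiss model \cite{JKLM,GLS}.

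The factor $\log^2N$ comes from the free boundary, for the following informal reason. At distance $\delta$ from $L_t$ the density is about $2\delta$. Its random error is about $N^{-1/2}$ times a Brownian motion evaluated at $\log(1/\delta)$. A sample of size $k$ therefore gains information of order $k\log N/N$ from each dyadic scale, and there are of order $\log N$ scales.

Section \ref{s2} states the ingredients of the proof. Section \ref{s3} bounds the fluctuations near the boundary, and Section \ref{s4} identifies the Brownian motion just mentioned. Sections \ref{s5} and \ref{s6} turn to total variation, for the families that start near the front and far ahead of it. Section \ref{s7} proves the two theorems. Section \ref{s8} discusses the size of $w_N$.

\section{Families and samples}\label{s2}

Throughout, $N$ is large and the positive constants $c,C$ depend only on $\rho$ and $t$. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and set
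\[
\sigma:=(\log N/N)^{1/2},\qquad\delta_N:=N^{-1/2}\log^{0.9}N,\qquad\Lambda:=\log^{0.6}N.
\]

\paragraph{The free system.} We realize the $N$-BBM inside $N$ independent BBM families whose roots have law $\rho$. An erased particle and its descendants go on moving and branching in this \emph{free} system, but cause no further erasures. Ties are broken by a fixed rule. In particular $E\mu_s\le e^sG_s\rho$.

The free particles at time $t$ are called \emph{leaves}, and $X_i(\cdot)$ is the ancestral path of leaf $i$. Given the genealogical trees, each $X_i$ is a Brownian motion. The number $n$ of leaves of a family is geometric with mean $e^t$. Compensating the branching times $T$ of a family gives, for $f\ge0$,
\begin{equation}\label{yule}
E\Big[n^j\sum_Tf(T)\Big]\le C_j\int_0^tf(r)\,dr .
\end{equation}
Each leaf carries an independent \emph{mark} $U_i$, uniform on $[0,1]$.

A family is \emph{near} if its root is at most $\log N$, and \emph{far} otherwise. The superscripts $\circ$ and $\far$ denote the corresponding parts. Thus $\rho=\rho^\circ+\rho^\far$, the measure $\mu^\circ$ is the part of $\mu$ in near families, $\psi^\circ$ is given by \eqref{rep} with $\rho^\circ$ and the same $L$, and $m_1^\far,m_2^\far$ are defined from $\rho^\far$. The far families and their marks generate a $\sigma$-field $\cF^\far$.

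\paragraph{The limit density.} Since $L$ is smooth, $\psi$ is smooth up to the boundary. It is positive to the right of $L$, and conservation of mass gives $\partial_x\psi_s(L_s+)=2$. Hence
\begin{equation}\label{slope}
\psi_s(L_s+y)=2y+O(y^2),\qquad y\ge0,\ s\in[t/4,t].
\end{equation}
Let $F^N_s$ and $F_s$ be the distribution functions of $\mu_s$ and $\psi_s$. By \eqref{rep} there is $x_0$ such that $F_s(x_0)\ge1/2$, and so $L_s<x_0$, for all $s\in(0,t]$.

\begin{lemma}\label{crude}
For $x\in\R$, $s\in(0,t]$ and $p\ge2$, we have $\|F^N_s(x)-F_s(x)\|_p\le Cp^2N^{-1/2}$.
\end{lemma}

By Borel--Cantelli, this also recovers the almost sure convergence in \cite{DFPS}. The expected number of erasures to the right of $x_0$ is $N\int_0^tP(L^N_r>x_0)\,dr$, which is negligible by the lemma. Combining this with Gaussian tail bounds gives the following.
\begin{quote}
(S) Outside an event of negligible probability, the far families stay to the right of $\frac12\log N$ and lose no particle, and the near families stay to the left of $2\log N$. Likewise, $\psi_t-\psi^\circ_t-m_1^\far$ has negligible $L^1$ norm.
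\end{quote}

\paragraph{Martingales.} Let $\cA=\partial_r+\frac12\partial_x^2+1$. For a bounded $C^1$ function $\varphi_r(x)$ with bounded first derivatives and Lipschitz $\varphi'=\partial_x\varphi$, It\^o's formula gives
\begin{gather}
d(\mu_r\varphi_r)=\big[\mu_r\cA\varphi_r-\varphi_r(L^N_r)\big]dr+dM^\varphi_r,\label{ito}\\
d\langle M^\varphi\rangle_r=N^{-1}\mu_r\big[(\varphi_r')^2+(\varphi_r-\varphi_r(L^N_r))^2\big]dr .\label{bracket}
\end{gather}
The jumps of the martingale $M^\varphi$ are at most $N^{-1}\operatorname{osc}\varphi_r$. The density $\psi$ satisfies \eqref{ito} with $L$ in place of $L^N$ and with no martingale.

\paragraph{The edge.} Put
\[
W_s(x):=(F^N_s-F_s)(L_s+x),\qquad\ell_s:=L^N_s-L_s .
\]
Note that $0\le W_s(x)\le W_s(0)$ for $x\le0$.

\begin{proposition}\label{edge}
For $s\in[t/2,t]$, $x\ge0$, $0<y\le1$ and $p\ge2$,
\[
\|W_s(x)\|_2\le C\sigma(x+\sigma),\qquad P(\ell_s>y)\le C_p(\sigma/y)^p .
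\]
\end{proposition}

Fix $\delta_0\in(0,1/3)$ with $16\delta_0^2\le t$ and $\delta_0\sup_{[t/4,t]}|\dot L|\le1/4$. For $\delta\in[\delta_N,\delta_0]$ define
\[
\Delta(\delta):=M^\zeta_{t-4\delta^2}-M^\zeta_{t/2},\qquad\text{where }\ \zeta_r(X):=2g_{t-r}\big((X-L_r)_+\big).
\]

\begin{proposition}\label{scales}
The following hold uniformly in $\delta,\delta'\in[\delta_N,\delta_0]$.
\begin{itemize}
\item[(a)] $\|W_s(x)-x\Delta(\delta)\|_2=o(\sigma\delta)$, uniformly in $s\in[t-\delta^2,t]$ and $x\in[\delta/4,3\delta]$.
\item[(b)] $E\Delta(\delta)^2\le C|\log\delta|/N$ and $E(\Delta(\delta)-\Delta(\delta'))^2\le C(1+|\log(\delta/\delta')|)/N$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] For fixed $u_1,\dots,u_J\in(0,1)$, the conditional law of $(\sigma^{-1}\Delta(N^{-u_j/2}))_j$ given $\cF^\far$ converges in probability to the law of $(2\pi^{-1/2}B_{u_j})_j$.
\end{itemize}
\end{proposition}

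\paragraph{Poisson samples.} For $\theta\in(0,1)$, let $\xi$ be the point process of the positions at time $t$ of the $N$-BBM particles with mark at most $\theta$. Let $\Poi(\phi)$ be the law of a Poisson process of intensity $\phi$, and put
\[
\tD_N(\theta):=\TV\big(\Law\xi,\Poi(\theta N\psi_t)\big).
\]
Both $D_N$ and $\tD_N$ are nondecreasing. The binomial law with parameters $(N,\theta)$ is within $\theta$ of the Poisson law with the same mean \cite{BH}. So, for $K$ with that binomial law,
\begin{equation}\label{binom}
|\tD_N(\theta)-ED_N(K)|\le\theta .
\end{equation}

Let $H_b(v):=v^2/(b+|v|)$. This function of $v$ is convex, is at most $\min(|v|,v^2/b)$, and satisfies $H_b(v+v')\le2H_b(v)+2H_b(v')$. The next lemma is a form of the bound of Kabanov, Liptser and Shiryaev \cite{KLS}.

\begin{lemma}\label{poisson}
Let $I\subset\R$ be an interval and let $\phi\ge0$ be integrable on $I$. Suppose that a point process on $[0,\theta]\times I$ has predictable intensity $\lambda_u(x)$ in some filtration indexed by $u$. Then the law of its projection on $I$ is within $3\sqrt\cH$ of $\Poi(\theta\phi)$ in total variation, where
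\[
\cH=E\int_0^\theta\!\!\int_IH_{\phi(x)}\big(\lambda_u(x)-\phi(x)\big)\,dx\,du .
\]
\end{lemma}

\begin{proof}
Thin the process to the intensity $\lambda'=\min(\lambda,2\phi)$. On average this removes at most $2\cH$ points. In its own filtration, the thinned process has an intensity $\bar\lambda$ which is a conditional expectation of $\lambda'$. Its relative entropy with respect to the Poisson process is
\[
E\iint\big(\bar\lambda\log(\bar\lambda/\phi)-\bar\lambda+\phi\big)\le E\iint(\lambda'-\phi)^2/\phi\le2\cH .
\]
Pinsker's inequality gives the bound $\min(1,2\cH+\sqrt\cH)\le3\sqrt\cH$.
\end{proof}

\paragraph{Near and far samples.} Let $\xi^\circ$ be the part of $\xi$ in near families. Let $\xi^\far$ consist of the far leaves with mark at most $\theta$. For an integer $J\ge3$ put
\[
I_j:=L_t+\big(N^{-(j+1)/(2J)},N^{-j/(2J)}\big],\qquad1\le j\le J-2 .
\]

\begin{proposition}\label{near}
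Fix $\kappa\in(0,\infty)$ and $J\ge3$, and let $\theta=\kappa/\log^2N$. There are a $\sigma$-field $\cG\supset\cF^\far$ and $\cG$-measurable variables $\Delta_j$ with the following properties. We have $|\Delta_j|\le\sigma\log N$, and $\sigma^{-1}(\Delta_j-\Delta(N^{-j/(2J)}))\to0$ in probability. With $\phi=\psi^\circ_t+\sum_j\Delta_j\one_{I_j}$,
\[
\limsup_{N\to\infty}E\,\TV\big(\Law(\xi^\circ\mid\cG),\Poi(\theta N\phi)\big)\le C\sqrt{\kappa/J}.
\]
\end{proposition}

\begin{proposition}\label{farprop}
Let $\theta\le1/\log N$.
\begin{itemize}
\item[(a)] $\TV\big(\Law\xi^\far,\Poi(\theta Nm_1^\far)\big)\le C\theta\sqrt{w_N+\log N}$.
\item[(b)] If $w_N\ge\log^2N$, then $\tD_N(\theta)\ge\theta^2w_N/(\theta^2w_N+C)-o(1)$.
\end{itemize}
\end{proposition}

\paragraph{Sketch of proof of Theorems \ref{main} and \ref{profile}.} By Propositions \ref{scales} and \ref{near}, the near sample is close to a Poisson process whose intensity is perturbed by a Brownian motion in the logarithm of the distance to $L_t$. Detecting that perturbation is asymptotically the Gaussian problem that defines $\cD$. By Proposition \ref{farprop}, the far sample is close to a Poisson process while $\theta^2w_N$ is small, and can be told apart from one afterwards.

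\section{The edge. Proofs of Lemma \ref{crude} and Proposition \ref{edge}}\label{s3}

\begin{proof}[Proof of Lemma \ref{crude}]
We use the coupling of \cite{BF}, described in Section 1.3 there; see also \cite{Mai}. Take BBMs killed at $L$, started from $N^-\le N\le N^+$ independent particles of law $\rho$. They can be coupled with the $N$-BBM as follows. As long as the first has had at most $N$ particles, it has no more particles than the $N$-BBM in any right half-line. As long as the second has had at least $N$ particles, it has no fewer.

By \eqref{rep}, one killed family has on average $1-F_s(x)$ particles to the right of $x$ at time $s$. Its size has mean one and equals $1+A_s-A'_s$, where the numbers $A$ of births and $A'$ of deaths are nondecreasing and at most $n$.

Take at most $2N$ independent copies $(A^i,n_i)$ and independent random signs $\epsilon_i$. Given the copies, $\sum\epsilon_iA^i_s$ has sub-Gaussian increments with variance proxy $|v(s)-v(s')|$. Here $v=\sum n_iA^i$ takes values in $[0,\sum n_i^2]$. Symmetrization and Dudley's entropy bound give
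\[
\Big\|\sup_{s\le t}\Big|\sum_i(A^i_s-EA_s)\Big|\Big\|_p\le C\sqrt p\,\Big\|\Big(\sum_in_i^2\Big)^{1/2}\Big\|_p\le Cp^{3/2}\sqrt N .
\]
The same bound holds for $A'$ and, at fixed $(s,x)$, for the number of particles to the right of $x$. Choosing $N^\pm=N\pm\lceil\varepsilon N\rceil$ with $N^{-1/2}\le\varepsilon\le1/4$, we get
\[
P\big(|F^N_s(x)-F_s(x)|>4\varepsilon\big)\le\big(Cp^{3/2}/(\varepsilon\sqrt N)\big)^p .
\]
Use this with $2p$ in place of $p$ and integrate in $\varepsilon$.
\end{proof}

\paragraph{Kernels.} Let $t/4\le r<s\le t$, $\tau=s-r$ and $y,z>0$. Start a Brownian motion at $L_r+y$ at time $r$ and kill it at $L$. Let $h(r,y)=h(r,y;s,z)$ be $e^\tau$ times its density at $L_s+z$ at time $s$. Put $h=0$ for $y\le0$, and $q(r)=\frac12\partial_yh(r,0+)$. The corresponding functions for a constant boundary, without the factor $e^\tau$, are
\[
h^0=g_\tau(z-y)-g_\tau(z+y),\qquad q^0=z\tau^{-1}g_\tau(z).
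\]
We claim that
\begin{equation}\label{girsanov}
|\log(h/h^0)|\le C(|z-y|+\sqrt\tau),\qquad|\log(q/q^0)|\le C(z+\sqrt\tau).
\end{equation}
By Girsanov's formula, $h/h^0$ is the mean of $\exp(\tau-\int\dot L\,dB-\frac12\int\dot L^2)$ for a bridge $B$ from $y$ to $z$ conditioned to stay positive. After integration by parts, the exponent is $O(\tau+\sup|B-y|)$. The bridge minus its chord lies stochastically between a Brownian bridge and a Brownian excursion of length $\tau$. This gives the first bound, and $y\downarrow0$ gives the second.

For $z\le2$ it follows that
\begin{gather}
h(r,y)\le C\tau^{-1/2}\min(1,zy/\tau)\,e^{-(z-y)^2/(3\tau)},\qquad\int h(r,y)\,dy\le C\min(1,z/\sqrt\tau),\label{k1}\\
\int q(r)\,dr\le C,\qquad\int h(r,y)\,dr\le Cy\quad(0<y\le2),\label{k2}\\
\int_0^ah(r,y)\,dy\ge ca^2q(r)\quad(0<a\le z).\label{k3}
\end{gather}
For \eqref{k3}, put $v=zy/\tau$. If $y\le z$, then $h^0/q^0\ge2y\,e^{-v/2}\sinh(v)/v\ge cy$.

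\paragraph{Duality.} The next identity is a particle counterpart of the backward Brownian representation in \cite{DFPS}, with the boundary moved to the left by $a$. Let $a,x\in[0,1]$ with $z=x+a>0$, and take
\[
\varphi_r(X)=\int_{X-L_r+a}^\infty h(r,y;s,z)\,dy .
\]
The backward equation for $h$ gives $\cA\varphi_r=q(r)\one\{X<L_r-a\}$. As $r\uparrow s$, $\varphi_r(X)\to\one\{X<L_s+x\}$ for $X\ne L_s+x$. Subtracting the two versions of \eqref{ito} on an interval $[s',s)$, we obtain almost surely
\begin{equation}\label{dual}
W_s(x)=Y+M+R,
\end{equation}
where $M=M^\varphi_s-M^\varphi_{s'}$ and
\[
Y=\int h(s',y+a)W_{s'}(y)\,dy,\qquad
R=\int_{s'}^s\Big[q(r)W_r(-a)+\int_0^{\ell_r}h(r,y+a)\,dy\Big]dr .
\]
If $a=0$, then $R\ge0$. If $a>0$ and $W_r(-a)>0$, then $\ell_r\le-a$, so the inner integral is at most $-ca^2q(r)$ by \eqref{k3}. Hence
\begin{equation}\label{Rup}
R\le\int_{s'}^s\Big[q(r)\big(W_r(0)-ca^2\big)_++\int_0^{(\ell_r)_+}h(r,y+a)\,dy\Big]dr .
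\end{equation}

\begin{proof}[Proof of Proposition \ref{edge}]
For $s\in(t/4,t]$ and $p\ge2$ put $\varsigma=p^2\sigma(s-t/4)^{-1/2}$. Let $\Gamma=\Gamma_N$ be the least number in $[1,\infty)$ such that
\begin{equation}\label{Gamma}
\|W_s(x)\|_p\le x^2+\Gamma\varsigma^2\qquad\text{for all such }s,p\text{ and all }x\ge0 .
\end{equation}
It is finite because $|W|\le1$. For the same reason only $x\le1$ matters. We show that $\Gamma\le C\Gamma^{7/8}$.

Fix $s,p$ and let $s'$ be the midpoint of $[t/4,s]$. Replacing $s$ by $r\in[s',s]$, or $p$ by $2p$ or $3p$, changes $\varsigma$ by a bounded factor.

\emph{Step 1: the linear terms.} Lemma \ref{crude} and \eqref{k1} give $\|Y\|_p\le C\varsigma z$. Define
\[
V_r(x,\tau):=\int e^{-(X-L_r-x)^2/(2\tau)}\mu_r(dX)\in[0,1].
\]
By \eqref{bracket} and \eqref{k1},
\begin{equation}\label{brM}
\langle M\rangle\le\frac CN\int_0^{s-s'}\Big[\min(\tau^{-1},z^2\tau^{-2})V_{s-\tau}(x,\tau)+\min(1,z^2/\tau)\Big]d\tau .
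\end{equation}
By \eqref{slope} and \eqref{Gamma}, $\|F^N_r(L_r+y)\|_p\le C(y^2+\Gamma\varsigma^2)$ for $y\ge0$. Summing over intervals of length $\max(z,\sqrt\tau)$ gives
\[
\|V_r(x,\tau)\|_p\le C\big(\max(z^2,\tau)+\Gamma\varsigma^2\big).
\]
So the integrand in \eqref{brM} has norm at most $C(z^2+\Gamma\varsigma^2)/\tau$. We use this for $\tau\ge N^{-2p}$. For smaller $\tau$ we use $EV_r\le C\sqrt\tau$, which holds because $E\mu_r$ has a bounded density, and which gives $\|V_r\|_p\le C\tau^{1/(2p)}$. Altogether,
\[
\|\langle M\rangle\|_p\le Cp\sigma^2(z^2+\Gamma\varsigma^2).
\]
The jumps are at most $C/N$. The Burkholder--Rosenthal inequality, whose constant is $O(p)$ \cite{Hit}, now gives
\begin{equation}\label{linear}
\|Y+M\|_p\le C(\varsigma z+\alpha^2),\qquad\alpha:=\Gamma^{1/4}\varsigma .
\end{equation}

\emph{Step 2: the leftmost particle.} Take $a=0$ and $x=y\in(0,1]$. If $\ell_s>y$, then $Y+M\le W_s(y)=-F_s(L_s+y)\le-cy^2$. For $y\ge\alpha$ the right side of \eqref{linear} is at most $C\alpha y$. Markov's inequality with exponent $3p$ therefore gives
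\begin{equation}\label{tail}
\|\one\{\ell_s>y\}\|_p\le C\min\big(1,(\alpha/y)^3\big).
\end{equation}
The same holds at all times $r\in[s',s]$. For any $a\in[0,1]$, Minkowski's inequality, \eqref{k1} and \eqref{k2} yield
\begin{align}
\Big\|\int_{s'}^s\!\int_0^{(\ell_r)_+}h(r,y+a)\,dy\,dr\Big\|_p
&\le C\int_0^1(y+a)\min\big(1,(\alpha/y)^3\big)\,dy+C\min(1,\alpha^3)\nonumber\\
&\le C\alpha(a+\alpha).\label{right}
\end{align}

\emph{Step 3: moving the boundary.} We have $(W_r(0)-ca^2)_+\le W_r(0)^2/(ca^2)$, and $\|W_r(0)^2\|_p\le C\Gamma^2\varsigma^4$ by \eqref{Gamma} with exponent $2p$. Bound $W_s(x)$ from above by \eqref{dual} and \eqref{Rup}. Bound it from below by \eqref{dual} with $a=0$, or by $0$ if $x=0$. For $0<a\le1$ this gives
\[
\|W_s(x)\|_p\le C\big(\varsigma x+\alpha a+\alpha^2+\Gamma^2\varsigma^4/a^2\big).
\]
The choice $a=\Gamma^{5/8}\varsigma$ yields
\begin{equation}\label{improved}
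\|W_s(x)\|_p\le C\varsigma x+C\Gamma^{7/8}\varsigma^2 .
\end{equation}
If this value of $a$ exceeds $1$, then \eqref{improved} still holds, since Lemma \ref{crude} gives $\|W_s(x)\|_p\le C\varsigma\le C\varsigma a$.

The right side of \eqref{improved} is at most $x^2+C\Gamma^{7/8}\varsigma^2$. Hence $\Gamma\le C\Gamma^{7/8}$, that is, $\Gamma\le C$. The proposition follows from \eqref{tail} and \eqref{improved}, and from Lemma \ref{crude} for $x>1$.
\end{proof}

\section{Fluctuations across scales. Proof of Proposition \ref{scales}}\label{s4}

Write $\mu_r=\psi_r+(\mu_r-\psi_r)$ and integrate the second part by parts. For $r\in[t/2,t]$, $x\in[0,1]$ and bounded $\tau$, Proposition \ref{edge} and \eqref{slope} give
\begin{equation}\label{V}
EV_r(x,\tau)\le C(x+\sqrt\tau+\sigma)(\sqrt\tau+\sigma).
\end{equation}
We also note that $\sigma/\delta\le\log^{-0.4}N$ for $\delta\ge\delta_N$.

\paragraph{Proof of (a).} Use \eqref{dual} with $a=0$ and $s'=t/2$. Lemma \ref{crude} gives $\|Y\|_2\le C\delta/\sqrt N$. Proposition \ref{edge}, \eqref{k2} and the computation \eqref{right} give $\|R\|_2\le C\sigma^2$. Both bounds are $o(\sigma\delta)$.

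Consider the increment of $M^\varphi$ over $[t-4\delta^2,s]$. In \eqref{brM}, use \eqref{V} for $\tau\ge N^{-2}$ and $EV_r\le C\sqrt\tau$ otherwise. The variance of the increment is at most $C(\delta^2+\sigma\delta\log N)/N=o(\sigma^2\delta^2)$.

For $r\le t-4\delta^2$ put $\tau=t-r$. By \eqref{girsanov} and Taylor expansion of $h^0$ in $x$ and in $t-s$,
\[
\big|h(r,y;s,x)-2xy\tau^{-1}g_\tau(y)\big|\le C\frac\delta\tau\Big(\sqrt\tau+\frac\delta{\sqrt\tau}\Big)e^{-cy^2/\tau},\qquad y>0 .
\]
The left side is $|(\varphi_r-x\zeta_r)'|$ at $L_r+y$, and this derivative vanishes to the left of $L_r$. By \eqref{bracket} and \eqref{V}, the increment of $M^{\varphi-x\zeta}$ over $[t/2,t-4\delta^2]$ has variance at most
\[
\frac CN\int_{4\delta^2}^t\frac{\delta^2}\tau\Big(\tau+\frac{\delta^2}\tau\Big)d\tau\le\frac{C\delta^2}N=o(\sigma^2\delta^2).
\]

\paragraph{Proof of (b) and (c).} Let $\tau=t-r\in[\delta_N^2,t/2]$. The two terms of \eqref{bracket} for $\zeta$ have the same leading part, because
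\[
\int_0^\infty2y\,\big(2g_\tau'(y)\big)^2dy=\frac2{\pi\tau}=\big(2g_\tau(0)\big)^2 .
\]
In the first term, replacing $\mu_r$ by $\psi_r$ costs $C\sigma\tau^{-3/2}$ in $L^1$, by Proposition \ref{edge}. Replacing $\psi_r(L_r+y)$ by $2y$ costs $C\tau^{-1/2}$. In the second term, replacing $(\zeta_r-\zeta_r(L_r^N))^2$ by $\zeta_r(L^N_r)^2$ costs $C\tau^{-1/2}E\mu_r\zeta_r\le C$. Replacing $L^N_r$ by $L_r$ costs $C\tau^{-1}E\min(1,(\ell_r)_+/\sqrt\tau)\le C\sigma\tau^{-3/2}$. These errors have a bounded integral over $\tau\in[\delta_N^2,t/2]$. Therefore
\begin{equation}\label{qv}
E\Big|\langle M^\zeta\rangle_{t-4\delta^2}-\langle M^\zeta\rangle_{t/2}-\frac4{\pi N}\log\delta^{-2}\Big|\le\frac CN .
\end{equation}
This proves (b).

Split $M^\zeta$ into the part driven by the Brownian motions and branching clocks of the near families, and the part driven by those of the far families. Up to a negligible error, the second part has expected bracket at most $C\sigma^2\rho^\far(\R)=o(\sigma^2)$.

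The first part remains a martingale when $\cF^\far$ is added to the filtration at time $0$. Its jumps are $O(1/(N\delta_N))=o(\sigma)$. By \eqref{qv}, its bracket at $\delta=N^{-u/2}$, divided by $\sigma^2$, converges in $L^1$ to $4u/\pi$. The martingale central limit theorem, applied conditionally on $\cF^\far$, gives (c). \qed

\section{The near families. Proof of Proposition \ref{near}}\label{s5}

Once a particle is far enough from the edge, compared with the time that remains, its later motion no longer affects the selection. We condition on everything except the last part of that motion.

\paragraph{Releasing particles.} Define two curves
\[
\beta(r)=L_t+\tfrac14\delta_N+\Lambda\sqrt{t-r},\qquad\beta_0(r)=L_t+\tfrac14\delta_N+\tfrac12\Lambda\sqrt{t-r}.
\]
The line of leaf $i$ is \emph{released} from the time $r_i=t\wedge\inf\{r:X_i(r)\ge\beta(r)\}$ on. Let $b_i$ be the larger of $r_i$ and the last branching time on this line, the latter being $0$ if there is none. Let $\cG$ be generated by $\cF^\far$, the trees with their branching times, and the paths $X_i$ stopped at $b_i$. By the strong Markov property, given $\cG$, the endpoints of the near leaves with $r_i<t$ are independent, with densities
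\[
v_i(x)=g_{t-b_i}\big(x-X_i(b_i)\big).
\]

Run an auxiliary selection on the free system, which at each branching of a surviving particle erases the leftmost unreleased survivor. It \emph{fails}, and stops, if no such particle lies to the left of $\beta_0$. This selection is $\cG$-measurable.

Let $\Omega_0$ be the event that no line $i$ moves by more than $\frac12\Lambda\sqrt{t-r_i}$ after $r_i$. Its complement has probability at most $CNe^{-\Lambda^2/8}$, which is negligible. On $\Omega_0$, released particles never go to the left of $\beta_0$. So on $\Omega_0$ the auxiliary and true selections agree until the first branching with $L^N_{r-}\ge\beta_0(r)$, which is the time of failure.

The expected number of such branchings is $N\int_0^tP(L^N_r\ge\beta_0(r))\,dr$. The part $r\le t/2$ is negligible, as $\beta_0>x_0$ there. By Proposition \ref{edge} with $p=5$, the rest is at most
\[
CN\int_0^t\Big(\frac\sigma{\delta_N+\sqrt\tau}\Big)^5d\tau\le CN\delta_N^2(\sigma/\delta_N)^5=C\log^{-0.2}N .
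\]

For $\delta=N^{-j/(2J)}$, let $\Delta_j$ be the value of $W_{t-\delta^2}(\delta)/\delta$ obtained by counting only the unreleased survivors of the auxiliary selection. Let $\Omega_1\in\cG$ be the event that there is no failure and that $|\Delta_j|\le\sigma\log N$ for all $j$. On $\Omega_0$, in the absence of failure, $\Delta_j$ equals the true $W_{t-\delta^2}(\delta)/\delta$, because $L_{t-\delta^2}+\delta<\beta_0(t-\delta^2)$. Proposition \ref{scales} therefore gives
\begin{equation}\label{Dj}
P(\Omega_1)\to1,\qquad\big\|\one_{\Omega_1}\big(\Delta_j-\Delta(N^{-j/(2J)})\big)\big\|_2=o(\sigma).
\end{equation}
Outside $\Omega_1$ we reset $\Delta_j=0$. By \eqref{slope}, $\psi^\circ_t/2\le\phi\le2\psi^\circ_t$.

\paragraph{The intensity of the sample.} Let $I=(L_t+\delta_N,2\log N)$. By Proposition \ref{edge} and (S), the expected number of points outside $I$ is at most $C\theta N\delta_N^2+o(1)=o(1)$, both for $\xi^\circ$ and under $\Poi(\theta N\phi)$. We may therefore work in $I$.

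Let $S$ be the set of near leaves with $r_i<t$ that survive the auxiliary selection. On $\Omega_0\cap\Omega_1$, the near particles of the $N$-BBM in $I$ are exactly the leaves of $S$ that end in $I$. Given $\cG$, reveal the leaves of $S$ and their endpoints in the order of their marks. The process of the points $(U_i,X_i(t))$ has intensity $N\lambda_u(x)$, where
\[
\lambda_u(x)=\frac1{N(1-u)}\sum_{i\in S}\one\{U_i\ge u\}\,v_i(x).
\]
We apply Lemma \ref{poisson} conditionally on $\cG$. Since $\theta N=\kappa/(\sigma^2\log N)$, it suffices to prove that, uniformly in $u\le\theta$,
\begin{equation}\label{goal}
\int_IE\Big[\one_{\Omega_1}H_{\psi^\circ_t(x)}\big(\lambda_u(x)-\phi(x)\big)\Big]dx\le\big(C/J+o(1)\big)\,\sigma^2\log N .
\end{equation}

\paragraph{Reduction to a linear statistic.} Fix $x=L_t+\delta\in I$, and put
\[
\eta=\min(\delta,\delta_0)/(4\Lambda),\qquad s=t-\eta^2 .
\]
Define $\hat b_i$ and $\hat v_i$ like $b_i$ and $v_i$, with $s$ in place of $r_i$. Define $\hat\lambda_u(x)$ like $\lambda_u(x)$, but with $\hat v_i$, and summing over all near leaves whose ancestor at time $s$ belongs to the true $N$-BBM. We claim that
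\begin{equation}\label{cond}
E\Big[\one_{\Omega_1}\big|\lambda_u(x)-E\big(\hat\lambda_u(x)\mid\cG,(U_i)\big)\big|\Big]\quad\text{is negligible, uniformly in }x,u.
\end{equation}

If $r_i\le s$, then $v_i=E(\hat v_i\mid\cG)$. On $\Omega_0\cap\Omega_1$ the two sums contain the same leaves with $r_i\le s$. If $r_i>s$, then $X_i(s)<\beta(s)\le x-\delta/2$. By optional stopping, the expected sum of $v_i(x)\one\{r_i<t\}+\hat v_i(x)$ over all such leaves is at most $2Ne^tg_{\eta^2}(\delta/2)$, which is negligible.

It remains to treat $\Omega_0^c$. For the leaves descending from one particle at $z$ at time $s$, with $n$ their number, conditioning on the tree and using \eqref{yule} gives
\begin{equation}\label{second}
E\Big(\sum_i\hat v_i(x)\Big)^2\le E\Big[n\sum_i(t-\hat b_i)^{-1/2}\hat v_i(x)\Big]\le\frac C\eta\,g_{\eta^2}(x-z).
\end{equation}
So the sum of all the $\hat v_i(x)$ has second moment at most $N^C$, and $\Omega_0^c$ contributes a negligible amount by Cauchy--Schwarz. This proves \eqref{cond}.

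By \eqref{cond} and Jensen's inequality, it suffices to prove \eqref{goal} with $\hat\lambda$ in place of $\lambda$. Given the process up to time $s$, the subtrees are independent. So \eqref{second} also gives
\begin{equation}\label{sampling}
E\big(\hat\lambda_u(x)-e^{\eta^2}G_{\eta^2}\mu^\circ_s(x)\big)^2\le\frac C{N\eta}\,EG_{\eta^2}\mu^\circ_s(x).
\end{equation}

Below we choose smooth cutoffs $\chi_r(z)\in[0,1]$ with $\chi_s(z)=1$ for $|z-x|\le\Lambda\eta$. Put
\[
\Phi_r(z)=\chi_r(z)\,e^{t-r}g_{t-r}(x-z),\qquad r\le s .
\]
By \eqref{rep}, $\psi^\circ_t(x)-e^{\eta^2}G_{\eta^2}\psi^\circ_s(x)$ is negligible. Hence, up to a deterministically negligible error,
\begin{equation}\label{Phi}
e^{\eta^2}G_{\eta^2}\mu^\circ_s(x)-\psi^\circ_t(x)=(\mu^\circ_s-\psi^\circ_s)\Phi_s .
\end{equation}
Note that $\cA\Phi$ vanishes wherever $\chi$ is locally constant.

\paragraph{The case $\delta\le\delta_0$.} Take $\chi_r(z)=\chi((t-r)/\delta^2,(z-L_t)/\delta)$, where $\chi=1$ on $[0,\frac12]\times[\frac34,\frac54]$ and $\chi=0$ outside $[0,1]\times[\frac12,2]$. On the support of $\Phi$ we have $z-L_r\in[\delta/4,3\delta]$. By (S) we may drop the superscript $\circ$ in \eqref{Phi}. Formula \eqref{ito} on $[t-\delta^2,s]$ gives
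\[
(\mu_s-\psi_s)\Phi_s=M^\Phi_s-\int\Phi_r(L^N_r)\,dr-\iint W_r(z-L_r)\,\partial_z\cA\Phi_r(z)\,dz\,dr .
\]
We estimate the three terms in turn. By \eqref{bracket} and \eqref{V},
\[
E(M^\Phi_s)^2\le\frac CN\int_{\eta^2}^{\delta^2}\Big(\frac{\delta(\sqrt\tau+\sigma)}{\tau^2}+\frac1\tau\Big)d\tau
\le\frac CN\Big(\Lambda+\frac{\Lambda^2\sigma}\delta\Big)\le\frac{C\log^{0.8}N}N=o(\sigma^2).
\]
The right side of \eqref{sampling} obeys the same bound, again by \eqref{V}.

The integrand of the second term vanishes unless $\ell_r>\delta/4$. By Proposition \ref{edge} with $p=4$, the term has $L^2$ norm at most $C\delta(\sigma/\delta)^2=o(\sigma)$.

In the third term, $\iint|\partial_z\cA\Phi|\le C/\delta$ by scaling. So, by Proposition \ref{scales}(a), we may replace $W_r(z-L_r)$ by $(z-L_r)\Delta(\delta)$ at a cost $o(\sigma)$ in $L^2$. The term becomes
\[
\Delta(\delta)\iint\cA\Phi=\Delta(\delta)\Big(\int\Phi_s+\iint\Phi\Big)=\Delta(\delta)\big(1+O(\delta^2)\big).
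\]
By Proposition \ref{scales}(b), $\delta^2\|\Delta(\delta)\|_2=o(\sigma)$. We have shown that
\begin{equation}\label{density}
\big\|\hat\lambda_u(x)-\psi^\circ_t(x)-\Delta(\delta)\big\|_2=o(\sigma),\quad\text{uniformly in }\delta\in[\delta_N,\delta_0]\text{ and }u\le\theta .
\end{equation}

Combine \eqref{density}, \eqref{Dj} and Proposition \ref{scales}(b). For $\delta>N^{-(J-1)/(2J)}$ they give
\[
E\big[\one_{\Omega_1}(\hat\lambda_u(x)-\phi(x))^2\big]\le(C/J+o(1))\,\sigma^2 .
\]
For the remaining $\delta$ they give the bound $C\sigma^2$, and $\int d\delta/\delta\le(\log N)/(2J)$ over that range. Since $\psi^\circ_t(x)\ge c\delta$, the part $\delta\le\delta_0$ of the integral satisfies \eqref{goal}.

\paragraph{The case $\delta>\delta_0$.} We first show that
\begin{equation}\label{lowerpsi}
\psi^\circ_t(x)\ge c\,G_t\rho^\circ(x)\ge c\,e^{-2x^2/(3t)},\qquad x\ge L_t+\delta_0 .
\end{equation}
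The probability that a Brownian bridge from $(0,z)$ to $(t,x)$ stays above $L$ is nondecreasing in $z$ and $x$. Since $\psi_t>0$ to the right of $L_t$, \eqref{rep} provides $z_0$ with $\rho[z_0,z_0+1]>0$ such that this probability is at least $c$ for $z\ge z_0$ and $x\ge L_t+\delta_0$. For such $x$, the contribution of $(-\infty,z_0)$ to $G_t\rho^\circ(x)$ is at most $C$ times that of $[z_0,z_0+1]$. The latter is at least $ce^{-x^2/(2t)-C|x|}$. This proves \eqref{lowerpsi}.

Let $\gamma$ be a smooth curve between $L$ and $x_0$, equal to $x_0$ on $[0,t/2]$ and to $L$ on $[3t/4,t]$. Take $\chi_r(z)=\chi(z-\gamma_r)$, where $\chi=0$ on $(-\infty,\delta_0/4]$ and $\chi=1$ on $[\delta_0/2,\infty)$. Apply It\^o's formula to the near particles on $[0,s]$.

Since $F_r(\gamma_r+\delta_0/4)\ge c$, Lemma \ref{crude} makes all terms containing $\Phi_r(L^N_r)$ negligible, in the drift and in the bracket. Next,
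\[
(\Phi_r')^2+\Phi_r^2\le C(t-r)^{-3/2}g_{t-r}(x-\cdot)\qquad\text{and}\qquad E\mu^\circ_r\le e^rG_r\rho^\circ .
\]
So the variances of the initial term and of the martingale are at most $C\Lambda N^{-1}G_t\rho^\circ(x)$, up to a negligible error. The same bound holds in \eqref{sampling}. Finally, $\partial_z\cA\Phi$ is supported where $z-\gamma_r\in[\delta_0/4,\delta_0/2]$, and is bounded by $Ce^{-x^2/(3t)}$. By Lemma \ref{crude} and (S), $\int(\mu^\circ_r-\psi^\circ_r)\cA\Phi_r\,dr$ has $L^2$ norm at most $CN^{-1/2}e^{-x^2/(3t)}$.

Here $\phi=\psi^\circ_t$, so \eqref{lowerpsi} gives
\[
E\big(\hat\lambda_u(x)-\phi(x)\big)^2\le C\Lambda N^{-1}\psi^\circ_t(x)+N^{-20}.
\]
Use $H_b(v)\le v^2/b$ where $\psi^\circ_t(x)\ge N^{-10}$, and $H_b(v)\le|v|$ elsewhere. The part $\delta>\delta_0$ of the integral is then at most $C\Lambda\log N/N=o(\sigma^2\log N)$. This proves \eqref{goal}. \qed

\section{The far families. Proof of Proposition \ref{farprop}}\label{s6}

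\paragraph{Estimates on $w_N$.} Let $\omega(x,y)$ be the integrand in \eqref{wN}, and let $\omega^\far$ be its analogue for $\rho^\far$. From the formula for $m_2$ we have $m_2(x,y)\le Cm_1(y)$ and $\int m_2(x,y)\,dy\le Cm_1(x)$. Hence
\begin{equation}\label{row}
\int_\R\omega(x,y)\,dy\le C\min\big(1,Nm_1(x)\big),
\end{equation}
and likewise for $\omega^\far$. As a function of $m_2$ and of $m_1\otimes m_1$, the integrand is Lipschitz with constants $N$ and $N^2$. So $|\omega-\omega^\far|$ has negligible integral over $Q:=(2\log N,\infty)^2$. Also, $m_1^\far$ has negligible mass on $(-\infty,0)$. Therefore
\begin{equation}\label{ws}
w':=\iint_Q\omega=w_N+O(\log N),\qquad w^\far:=\iint_{\R^2}\omega^\far=w_N+O(\log N).
\end{equation}

We also need the bound
\begin{equation}\label{cells}
\int\min(1,Nm_1^\far)\le Cw^\far\log N .
\end{equation}
Assume $\rho^\far\ne0$, as otherwise \eqref{cells} and (a) are trivial. Put $p_j=\rho^\far[j,j+1)$, and call $j$ \emph{dominant} if $p_i\le p_je^{|i-j|}$ for all $i$. On $[l,l+1)$ we have $m_1^\far\le C\max_jp_je^{-|j-l|}$, and any maximizer is dominant. So the left side of \eqref{cells} is at most
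\[
C\log N\sum_{j\text{ dominant}}\min(1,Np_j).
\]
For dominant $j$ we have $m_1^\far\le Cp_j$ on $[j,j+1)$ and $m_2^\far\ge cp_j$ on $[j,j+1)^2$. Thus $\omega^\far\ge c\min(1,Np_j)$ on this square, which proves \eqref{cells}.

\paragraph{Proof of (a).} Each of the $N$ families defines a point process $\{(U_i,X_i(t))\}$, which we take to be empty if the family is near. These processes are independent and identically distributed. Let $\lambda_u(x)$ be the intensity of one of them in its own filtration. It has mean $m_1^\far(x)$, and the sum of the $N$ intensities is an intensity of the superposition.

For independent copies $Z_l$ of a variable $Z$, splitting at $|Z|=b$ gives
\[
EH_b\Big(\sum_{l\le N}(Z_l-EZ)\Big)\le4N\,E\min(|Z|,Z^2/b).
\]
We take $b=Nm_1^\far(x)$ and $Z=\lambda_u(x)-\lambda_u^0(x)$. Here $\lambda^0_u(x)$ is the deterministic value of the intensity when no mark is less than $u$. That event has probability at least $1-e^tu$, so $\lambda^0_u\le2m_1^\far$. The variable $Z$ vanishes on this event and satisfies $|Z|\le2m_1^\far+\lambda_u$ off it. There are thus three contributions to $N\int E\min(|Z|,Z^2/b)\,dx$.

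(1) The term $2m_1^\far$ contributes at most $Cu$.

(2) Suppose that exactly one mark is less than $u$, and that its leaf is at $y$. The sub-probability density of $y$ is at most $um_1^\far(y)$. Writing $\delta_y$ for evaluation of a density, we have
\[
\lambda_u(x)=\frac{E\sum_{i\ne i'}\delta_y(X_i(t))\,\delta_x(X_{i'}(t))\,(1-u)^{n-2}}{E\sum_i\delta_y(X_i(t))\,(1-u)^{n-1}}\le e^{2t}\,\frac{m_2^\far(x,y)}{m_1^\far(y)},
\]
where we kept only the event $n=1$ in the denominator. This case contributes at most $Cuw^\far$.

(3) Suppose that at least two marks are less than $u$. Given the tree, this has probability at most $n^2u^2$. Let $\tilde v_i$ be the Gaussian density of the endpoint of leaf $i$, given its path up to its last branching. Then $\lambda_u(x)$ is at most a conditional expectation of $2\sum_i\tilde v_i(x)$. By Jensen's inequality and the computation \eqref{second}, the first and second moments of $\lambda_u(x)$ on this event are at most $Cu^2m_1^\far(x)$. This case contributes at most $Cu^2\int\min(1,Nm_1^\far)$.

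By \eqref{ws}, \eqref{cells} and $\theta\le1/\log N$, Lemma \ref{poisson} applies with $\cH\le C\theta^2(w_N+\log N)$. This proves (a).

\paragraph{Proof of (b).} Restrict all point processes to $(2\log N,\infty)$. By (S), at negligible cost we may replace the $N$-BBM by the free system and $\psi_t$ by $m_1$. Each family has a sampled leaf with probability at most $e^t\theta$. At a further cost $e^t\theta$, we may therefore take the number of families to be Poisson with mean $N$. Let $P$ be the law of the resulting cluster process. Let $P'=\Poi(\nu)$, where $\nu=\theta Nm_1$.

Put $K=m_2/(Nm_1\otimes m_1+m_2)\in[0,1]$ on $Q$. Then $NKm_2=\omega$ and $N^2K^2\,m_1\otimes m_1\le\omega$. Consider the statistic
\[
T=\iint_{Q\setminus\{x=y\}}K(x,y)\,(\xi-\nu)(dx)\,(\xi-\nu)(dy).
\]
Under $P'$ it has mean $0$ and variance $2\iint K^2\,\nu\otimes\nu\le2\theta^2w'$.

Under $P$, write $T=T_1+T_2$, where $T_1$ is the sum of $K$ over ordered pairs of distinct sampled leaves in the same family. Then $T_2$ is a double compensated integral against the Poisson process of families. So $ET_2=0$, while $ET_1=\theta^2N\iint Km_2=\theta^2w'$.

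Given the tree, the law of a pair of leaves depends only on the time at which their lines split. By \eqref{yule}, weighting a family by a fixed power of $n$ thus multiplies $m_1$ and $m_2$ by at most a constant. Cauchy--Schwarz within families then gives
\[
\Var T_1\le C\theta^2N\iint K^2m_2\le C\theta^2w',\qquad
\Var T_2\le C\theta^2N^2\iint K^2\,m_1\otimes m_1\le C\theta^2w' .
\]

Let $(T,T')$ be the two values of the statistic under an optimal coupling of $P$ and $P'$. By Cauchy--Schwarz,
\[
(\theta^2w')^2\le\TV(P,P')\,E(T-T')^2\le\TV(P,P')\big((\theta^2w')^2+C\theta^2w'\big).
\]
Since $w'\ge w_N/2$ by \eqref{ws}, (b) follows. \qed

\section{Proofs of Theorems \ref{main} and \ref{profile}}\label{s7}

\paragraph{The Gaussian problem.} Conditioning on $B$ and using the Cameron--Martin formula gives $|\cD(\kappa)-\cD(\kappa')|\le C|\sqrt\kappa-\sqrt{\kappa'}|$. The endpoints of the two processes in the definition of $\cD$ have variances $1+\kappa/(3\pi)$ and $1$. So $\cD$ is continuous on $[0,\infty]$ and vanishes only at $0$.

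Let $(Z_j)_{1\le j\le J-2}$ be independent standard normal variables, independent of $B$. Let $\cD_J(\kappa)$ be the total variation distance between the laws of $(Z_j)_j$ and $(Z_j+\sqrt{\kappa/(\pi J)}\,B_{j/J})_j$. This is the value of $\cD(\kappa)$ when $B$ is replaced by the step function $B^J=\sum_{j=1}^{J-2}B_{j/J}\one_{[j/J,(j+1)/J)}$. Since $E\int_0^1(B-B^J)^2\le C/J$, the same conditioning shows that $\cD_J(\kappa)\to\cD(\kappa)$ as $J\to\infty$.

\paragraph{The likelihood ratio.} Fix $J$ and $\theta=\kappa/\log^2N$. For $a\in\R^{J-2}$ with $\max|a_j|\le\log N$, let
\[
\Pi_a=\Poi\Big(\theta N\Big(\psi^\circ_t+\sigma\sum_ja_j\one_{I_j}\Big)\Big).
\]
By \eqref{slope},
\[
\sup_{I_j}\frac\sigma{\psi^\circ_t}\to0,\qquad\theta N\sigma^2\int_{I_j}\frac{dx}{\psi^\circ_t(x)}\to\frac\kappa{4J}.
\]
Under $\Pi_0$, the centred sums $S_j$ of $\sigma/\psi^\circ_t$ over the points in $I_j$ are independent. By the last display they converge to normal laws of variance $\kappa/(4J)$. Expanding the logarithm in the Poisson likelihood ratio gives
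\[
\log\frac{d\Pi_a}{d\Pi_0}=\sum_j\Big(a_jS_j-\frac\kappa{8J}a_j^2\Big)+o(1)
\]
in probability, uniformly for $a$ in compact sets.

Suppose that laws $\nu_N$ converge weakly to the law of $(2\pi^{-1/2}B_{j/J})_j$. The likelihood ratios have mean one, so by tightness we may restrict $a$ to a large compact set at a small cost in $L^1(\Pi_0)$. It follows that
\begin{equation}\label{lan}
\TV\Big(\int\Pi_a\,\nu_N(da),\Pi_0\Big)=E_{\Pi_0}\Big(1-\int\frac{d\Pi_a}{d\Pi_0}\,\nu_N(da)\Big)_+\longrightarrow\cD_J(\kappa).
\end{equation}

By Propositions \ref{scales}(c) and \ref{near}, we may apply \eqref{lan}, in probability, to the conditional law of $(\Delta_j/\sigma)_j$ given $\cF^\far$. Using the total variation bound of Proposition \ref{near} and letting $J\to\infty$, we obtain
\begin{equation}\label{joint}
\TV\big(\Law(\xi^\circ,\xi^\far),\ \Poi(\theta N\psi^\circ_t)\otimes\Law\xi^\far\big)\longrightarrow\cD(\kappa).
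\end{equation}
The likelihood ratios depend only on the points to the left of $L_t+1$, where $\xi$ and $\xi^\circ$ agree by (S). The same argument therefore gives, for every $\rho$,
\begin{equation}\label{lower}
\liminf_{N\to\infty}\tD_N(\kappa/\log^2N)\ge\cD(\kappa).
\end{equation}
Further thinning can only decrease the distance in \eqref{joint}. Superposing the two samples and using (S) and Proposition \ref{farprop}(a), we get
\begin{equation}\label{upper}
\tD_N(\theta)\le\cD(\kappa)+C\theta\sqrt{w_N}+o(1),\qquad\text{uniformly in }\theta\le\kappa/\log^2N .
\end{equation}

\paragraph{Proof of Theorem \ref{main}.} Fix $\varepsilon\in(0,\infty)$ and let $\theta=\varepsilon k^*_N/N$. Then $\theta\to0$. Also $\theta N\to\infty$, because $w_N\le CN$ by \eqref{row}. By \eqref{upper},
\[
\limsup_{N\to\infty}\tD_N(\theta)\le\cD(\varepsilon)+C\varepsilon .
\]
For those $N$ with $\sqrt{w_N}\le\log^2N$, we have $\theta\ge\varepsilon/(2\log^2N)$ and use \eqref{lower}. For the others, $\theta^2w_N\ge\varepsilon^2/4$ and we use Proposition \ref{farprop}(b). Hence
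\[
\liminf_{N\to\infty}\tD_N(\theta)\ge\min\Big(\cD(\varepsilon/2),\ \frac{\varepsilon^2}{\varepsilon^2+C}\Big).
\]
By \eqref{binom} and the monotonicity of $D_N$, we have $D_N(k)\le\tD_N(\theta)+o(1)$ for $k\le\varepsilon k_N^*/2$, and $D_N(k)\ge\tD_N(\theta)-o(1)$ for $k\ge2\varepsilon k^*_N$. The upper bound above tends to $0$ as $\varepsilon\to0$. The lower bound is positive for every $\varepsilon$ and tends to $1$ as $\varepsilon\to\infty$. These three facts give the three assertions. \qed

\paragraph{Proof of Theorem \ref{profile}.} If $w_N=o(\log^4N)$, then \eqref{lower} and \eqref{upper} give $\tD_N(\kappa'/\log^2N)\to\cD(\kappa')$ for every $\kappa'\in(0,\infty)$. By \eqref{binom}, $\limsup D_N(k_N)\le\cD(\kappa')$ for $\kappa'>\kappa$, and $\liminf D_N(k_N)\ge\cD(\kappa')$ for $\kappa'<\kappa$. The continuity of $\cD$ completes the proof. \qed

\section{Tails of the initial law}\label{s8}

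By \eqref{row}, $w_N\le C\int_0^\infty\min(1,Nm_1)$. If $\int e^{\varepsilon x}\rho(dx)<\infty$, then $m_1(x)\le Ce^{-\varepsilon x}$ and $w_N=O(\log N)$. So Theorem \ref{profile} covers all compactly supported laws, including point masses, and all traveling wave profiles.

For every $\rho$, dominated convergence gives $w_N=o(N)$. Thus $D_N(k_N)\to0$ whenever $k_N=O(\sqrt N)$, and no larger power of $N$ works for all $\rho$. Indeed, suppose that $\rho$ has a density of order $x^{-1-\alpha}$ at $+\infty$. Then $m_1(x)$, and $m_2(x,y)$ for $|x-y|\le1$, are of this order too. Hence
\[
w_N\asymp N^{1/(1+\alpha)},\qquad k^*_N\asymp N^{1-1/(2+2\alpha)},
\]
and the last exponent tends to $1/2$ as $\alpha\to0$.

Two questions are not settled here. One is the limit of $D_N$ at the threshold when $w_N$ is not $o(\log^4N)$. The other is the rate at which $D_N(k)$ tends to zero for fixed $k$.

\end{document}
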